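\documentclass[12pt]{article}
\usepackage{mathrsfs}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large Magnetic spectral edges from one positive definite kernel}
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{0.2cm}

\begin{abstract}
We give a short proof of the theorem of Cornean and Purice on the regularity of spectral edges under bounded magnetic field perturbations. The magnetic phase factor is approximated near the diagonal by an explicit positive definite kernel. This one pointwise estimate yields the H\"older bound, the Lipschitz bound up to a logarithm, and the Lipschitz bound for constant or slowly varying fields. No convexity argument and no iteration are needed.
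\end{abstract}

\section{Introduction and main results}

This paper returns to a theorem of Cornean and Purice \cite{CP1}. The kernel of a self-adjoint integral operator is multiplied by the Peierls phase of a bounded magnetic field of strength $\epsilon$, and one asks how fast the extreme points of the spectrum can move. Our purpose is to prove their estimates in a simpler way.

Ordinary perturbation theory does not apply, because the operators need not be norm continuous in $\epsilon$. For constant fields, Bellissard \cite{B} showed that the spectral edges of Harper-like operators are nevertheless Lipschitz, and Cornean \cite{C} dispensed with translation invariance by using the magnetic heat kernel. More recent work treats pseudodifferential operators perturbed by a constant field \cite{CGSS}, or by dilations and related deformations of the symbol \cite{GRS,CP2}.

For variable fields, the proofs known to us all follow Nenciu \cite{N}. One localizes on a length scale $L$ and changes the gauge locally. The localization costs $L^{-2}$, but the remaining flux contributes a linear term of size $|\epsilon|L$, which limits the H\"older exponent to $2/3$. Nenciu cancels this term by averaging over $\pm\epsilon$. This shows that the upper edge is almost mid-convex, and a dyadic induction then produces the modulus of continuity $|\epsilon|\ln(1/|\epsilon|)$. The proof in \cite{CP1} takes the same route for general bounded fields. It adds a Fourier computation for constant fields and a Taylor expansion for slowly varying ones.

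Here we cancel the linear term by giving each localizing function a suitable momentum. The edges at $0$ and at $\epsilon$ can then be compared directly, and a single construction covers all the cases.

The choice of this momentum is the new point; the tools around it are known. Lemma \ref{lem} is the classical positivity of Schur products, which also underlies \cite{C,CP1}, and Gaussian windows are used in \cite{C,CP2}. The functions \eqref{v} are magnetic coherent states in the sense of \cite{MPR}. Our momentum is an average of transverse gauges over their base point, in the spirit of the regularized Poincar\'e operator of \cite{CM}. Obtaining a logarithm by optimizing an exponent is a device familiar from \cite{Y}. No result of these papers is used in the proofs.

The remainder of this section contains Theorem \ref{thm} and a by-product of the method, Corollary \ref{cor}. They are proved in Sections \ref{s2} and \ref{s3} respectively.

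\subsection{The main theorem}

Write $\la x\ra:=(1+|x|^2)^{1/2}$, and let $T_K$ be the operator on $L^2(\R^d)$ with integral kernel $K$.

\begin{definition}
For $\alpha\geq0$, the class $\mathscr{C}^\alpha$ consists of the operators $T_K$ for which
$$
\|T_K\|_\alpha:=\max\Big\{\sup_{x}\int|K(x,x')|\la x-x'\ra^\alpha dx',\ \sup_{x'}\int|K(x,x')|\la x-x'\ra^\alpha dx\Big\}<\infty .
$$
\end{definition}

The Schur test gives $\|T_K\|\leq\|T_K\|_0$. In \cite{CP1} one may also add a multiple of the identity. Such a term is unaffected by the phases and shifts all spectra by the same amount, so we omit it.

A \emph{magnetic field} is a bounded closed two-form $B=dA$, viewed as an antisymmetric matrix $B(x)=(B_{jk}(x))$. We write $\|B\|_\infty$ and $\Lip(B)$ for its supremum and its Lipschitz constant in the matrix norm. Let $\Phi^B(x,y,x')$ be the flux of $B$ through the oriented triangle with vertices $x,y,x'$. The phase in the transverse gauge and the perturbed kernel are
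$$
\phi^A(x,x'):=-\Phi^B(0,x,x'),\qquad K_A:=e^{i\phi^A}K .
$$
The phase is antisymmetric, so $T_{K_A}$ is self-adjoint whenever $T_K$ is. Up to a unitary change of gauge, one may replace $\phi^A(x,x')$ by $-\int_{[x,x']}A$.

Put $m=(x+x')/2$, $h=x'-x$ and $y=m+z$. The triangle with vertices $x,y,x'$ is parametrized by $m+th+sz$, where $(s,t)$ runs through $\Delta:=\{0\leq s\leq1,\ |t|\leq(1-s)/2\}$. Stokes' theorem therefore reads
\begin{equation}\label{stokes}
\phi^A(x,y)+\phi^A(y,x')-\phi^A(x,x')=-\Phi^B(x,y,x')=\int_\Delta h\cdot B(m+th+sz)z\,ds\,dt .
\end{equation}
If $B$ is merely bounded and Borel, mollification shows that \eqref{stokes} holds for almost all $(x,y,x')$, and this suffices below.

We consider the potentials $\epsilon A$ and $A_\epsilon(x):=A(\epsilon x)$. The first has the field $\epsilon B$, and the second has the slowly varying field $\epsilon B(\epsilon\,\cdot)$.

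\begin{theorem}\label{thm}
Let $T_K\in\mathscr{C}^\alpha$ be self-adjoint, and set $\E(\epsilon):=\sup\sigma(T_{K_{\epsilon A}})$ and $\E_\epsilon:=\sup\sigma(T_{K_{A_\epsilon}})$. For $0<|\epsilon|\leq1/2$ we have:
\begin{enumerate}
\item If $0<\alpha<2$, then
\begin{equation}\label{t1}
|\E(\epsilon)-\E(0)|\leq C\,(2-\alpha)^{-\alpha/2}\,\|T_K\|_\alpha\,|\epsilon|^{\alpha/2}.
\end{equation}
\item If $\alpha\geq2$, then
\begin{equation}\label{t2}
|\E(\epsilon)-\E(0)|\leq C\,\|T_K\|_2\,|\epsilon|\ln(1/|\epsilon|).
\end{equation}
\item If $\alpha\geq2$, then
\begin{align}
|\E(\epsilon)-\E(0)|&\leq C\,\|T_K\|_2\,|\epsilon|\qquad\text{if $B$ is constant},\label{t3}\\
|\E_\epsilon-\E_0|&\leq C\,\|T_K\|_2\,|\epsilon|\qquad\text{if $\Lip(B)<\infty$}.\label{t4}
\end{align}
\end{enumerate}
The constant $C$ depends only on $d$ and $\|B\|_\infty$, and in \eqref{t4} also on $\Lip(B)$.
\end{theorem}

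\begin{remark}
This is the main theorem of \cite{CP1}, with the range $1\leq\alpha<2$ enlarged to $0<\alpha<2$. There \eqref{t3} and \eqref{t4} are displayed as a single maximum, and each is proved under its own hypothesis, as here. The theorem concerns phases generated by a field. We do not discuss the axiomatically defined phases of \cite{N}.
\end{remark}

\begin{remark}
Applying the theorem to $-K$ gives the same bounds for the bottom of the spectrum, and hence for the norm. Applying it to $K_{\epsilon_0A}$ gives \eqref{t1}--\eqref{t3} around any $\epsilon_0$.
\end{remark}

\begin{remark}
For continuous $B$, the kernel estimate \eqref{key} below holds at every pair of points. The theorem is then also valid for Harper-like matrices on $\ell^2(\Gamma)$, for any countable $\Gamma\subset\R^d$: in the proof of Lemma \ref{lem}, the integrals in $x$ and $x'$ become sums.
\end{remark}

\subsection{Application to Lipschitz vector potentials}

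Nenciu \cite{N} conjectured that the logarithmic factor is unnecessary. We do not settle this, but a simpler variant of our kernel removes the logarithm for a further class of fields.

\begin{corollary}\label{cor}
Let $T_K\in\mathscr{C}^2$ be self-adjoint, and suppose that $B=dA$ for some globally Lipschitz $A$. Then
$$
|\E(\epsilon)-\E(0)|\leq\tfrac34\Lip(A)\,\|T_K\|_2\,|\epsilon|,\qquad\epsilon\in\R .
$$
\end{corollary}

For example, this covers every bounded planar field that depends on $x_1$ alone, since one can take $A(x)=\big(0,\int_0^{x_1}B_{12}\big)$.

\section{Proof of Theorem \ref{thm}}\label{s2}

\noindent{\bf Gram kernels.} We call $P$ a \emph{Gram kernel} if
$$
P(x,x')=\int_{\R^d}\overline{v(x,y)}\,v(x',y)\,dy
$$
for a measurable function $v$ such that $\int|v(x,y)|^2dy=1$ for all $x$. In particular $|P|\leq1$.

\begin{lemma}\label{lem}
Let $\phi$ be real, measurable and antisymmetric, and let $P$ be a Gram kernel with $|e^{i\phi(x,x')}-P(x,x')|\leq\eta\,|x-x'|^\alpha$ almost everywhere. Then every self-adjoint $T_K\in\mathscr{C}^\alpha$ satisfies
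$$
\big|\sup\sigma(T_{e^{i\phi}K})-\sup\sigma(T_K)\big|\leq\eta\,\|T_K\|_\alpha .
$$
\end{lemma}

\begin{proof}
For a unit vector $u\in L^2(\R^d)$, put $u_y:=v(\cdot,y)u$. Then $\int\|u_y\|^2dy=1$, and by Fubini's theorem
$$
\la u,T_{PK}u\ra=\int\la u_y,T_Ku_y\ra\,dy\leq\sup\sigma(T_K).
$$
The Schur test gives $\|T_{e^{i\phi}K}-T_{PK}\|\leq\eta\|T_K\|_\alpha$, so $\sup\sigma(T_{e^{i\phi}K})\leq\sup\sigma(T_K)+\eta\|T_K\|_\alpha$. For the opposite inequality, replace $(K,\phi,P)$ by $(e^{i\phi}K,-\phi,\overline{P})$.
\end{proof}

\vspace{0.2cm}

\noindent{\bf Approximation of the phase factor.} We measure the size of a field by
$$
\kappa_\alpha(B):=\frac{\|B\|_\infty}{2-\alpha}\quad(0<\alpha<2),\qquad\quad\kappa_2(B):=\|B\|_\infty+\Lip(B)^{2/3}.
$$
The symbol $C_d$ stands for constants which depend only on $d$.

\begin{proposition}\label{prop}
If $0<\alpha\leq2$ and $\kappa_\alpha(B)<\infty$, then there is a Gram kernel $P$ such that, almost everywhere,
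\begin{equation}\label{key}
|e^{i\phi^A(x,x')}-P(x,x')|\leq C_d\,\kappa_\alpha(B)^{\alpha/2}\,|x-x'|^\alpha .
\end{equation}
\end{proposition}

\begin{proof}
If $B=0$, take $P=1$. Otherwise, note that the field $L^2B(L\,\cdot)$ has the phase $\phi^A(Lx,Lx')$ and the size $L^2\kappa_\alpha(B)$. Since dilations preserve Gram kernels, we may assume that $\kappa_\alpha(B)=1$. In particular $\|B\|_\infty\leq2$.

Put $\beta:=\alpha/2$, let $\gamma(z):=(2\pi)^{-d/2}e^{-|z|^2/2}$ and $g(z):=z\gamma(z)$, and define
$$
a_s(x):=\int_{\R^d}B(x+sz)\,g(z)\,dz,\qquad a(x):=\int_\Delta a_s(x)\,ds\,dt .
$$
Clearly $|a|\leq C_d$. We take for $P$ the Gram kernel of
\begin{equation}\label{v}
v(x,y):=\sqrt{\gamma(y-x)}\;\exp\big\{i\phi^A(y,x)+i\,a(x)\cdot(y-x)\big\}.
\end{equation}

First we show that the momentum $a$ is H\"older continuous. More precisely,
\begin{equation}\label{holder}
|a_s(p)-a_s(q)|\leq\mu(s)\,|p-q|^\beta\qquad\text{with}\qquad\int_0^1\mu(s)\,ds\leq C_d .
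\end{equation}
If $\alpha=2$, this is immediate from $\Lip(B)\leq1$, with $\mu=\|g\|_{L^1}$. If $\alpha<2$, we move the shift from $B$ onto $g$:
$$
a_s(p)-a_s(q)=\int B(p+sz)\Big[g(z)-g\Big(z+\frac{p-q}{s}\Big)\Big]dz .
$$
As $g$ and its gradient are integrable, $\|g-g(\cdot+w)\|_{L^1}\leq C_d\min\{1,|w|\}\leq C_d|w|^\beta$. Since now $\|B\|_\infty=2(1-\beta)$, we obtain \eqref{holder} with $\mu(s)=C_d(1-\beta)s^{-\beta}$.

Next we compute $P(x,x')$. Let $m,h,z$ be as in \eqref{stokes}, so that $y-x=z+h/2$ and $y-x'=z-h/2$. We have $\sqrt{\gamma(z+h/2)\gamma(z-h/2)}=e^{-|h|^2/8}\gamma(z)$. Together with \eqref{stokes}, this gives
\begin{equation}\label{P}
P(x,x')=e^{i\phi^A(x,x')}\,e^{-|h|^2/8}\int e^{i\Theta(z)}\gamma(z)\,dz,
\end{equation}
where
$$
\Theta(z):=\int_\Delta h\cdot B(m+th+sz)z\,ds\,dt-h\cdot\frac{a(x)+a(x')}{2}+\big(a(x')-a(x)\big)\cdot z .
$$
For $|h|>1$ the bound \eqref{key} follows from $|P|\leq1$, so let $|h|\leq1$. Then \eqref{holder} and the boundedness of $B$ and $a$ imply
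$$
|\Theta(z)|\leq C_d\,|h|^\beta(1+|z|).
$$
The Gaussian mean of $\Theta$ is smaller. The last term of $\Theta$ has mean zero, and $a$ was chosen so that the first two nearly cancel: by \eqref{holder},
$$
\Big|\int\Theta\gamma\,dz\Big|=\Big|\int_\Delta h\cdot\Big[a_s(m+th)-\frac{a_s(x)+a_s(x')}{2}\Big]ds\,dt\Big|\leq C_d\,|h|^{1+\beta}.
$$
Using $|e^{i\Theta}-1-i\Theta|\leq\Theta^2/2$ in \eqref{P}, we conclude that
$$
|e^{i\phi^A(x,x')}-P(x,x')|\leq\frac{|h|^2}{8}+\Big|\int\Theta\gamma\,dz\Big|+\frac12\int\Theta^2\gamma\,dz\leq C_d\,|h|^{2\beta}.\qedhere
$$
\end{proof}

\vspace{0.2cm}

\noindent{\bf The three estimates.} By Lemma \ref{lem} and Proposition \ref{prop}, every magnetic field $B=dA$ satisfies
\begin{equation}\label{master}
\big|\sup\sigma(T_{K_A})-\sup\sigma(T_K)\big|\leq C_d\,\kappa_\alpha(B)^{\alpha/2}\,\|T_K\|_\alpha,\qquad0<\alpha\leq2 .
\end{equation}

For $\alpha<2$ and the field $\epsilon B$, this is \eqref{t1}, because $\|B\|_\infty^{\alpha/2}\leq1+\|B\|_\infty$.

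For \eqref{t2}, let $\ell:=\ln(1/|\epsilon|)>1/2$ and apply \eqref{t1} with the exponent $\alpha':=2-1/\ell\in(0,2)$. We have $|\epsilon|^{\alpha'/2}=\sqrt{e}\,|\epsilon|$, $(2-\alpha')^{-\alpha'/2}\leq2\ell$ and $\|T_K\|_{\alpha'}\leq\|T_K\|_2$.

For \eqref{t3} and \eqref{t4}, take $\alpha=2$ in \eqref{master}. A constant field has $\kappa_2(\epsilon B)=|\epsilon|\,\|B\|_\infty$, and a slowly varying one has
$$
\kappa_2\big(\epsilon B(\epsilon\,\cdot)\big)=|\epsilon|\,\|B\|_\infty+|\epsilon|^{4/3}\Lip(B)^{2/3}\leq|\epsilon|\,\kappa_2(B).
$$
This completes the proof of Theorem \ref{thm}.\qed

\section{Proof of Corollary \ref{cor}}\label{s3}

We absorb $\epsilon$ into $A$ and work with the phase $\phi(x,x')=-\int_{[x,x']}A$. By Lemma \ref{lem}, it is enough to find a Gram kernel with $|e^{i\phi}-P|\leq\frac34\Lip(A)|h|^2$, where $h=x'-x$. If $A$ is constant, then $e^{i\phi}$ is itself a Gram kernel. Otherwise, replacing $A$ by $LA(L\,\cdot)$, we may assume that $\Lip(A)=1/2$.

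Take $v(x,y):=\sqrt{\gamma(y-x)}\,e^{iA(x)\cdot(y-x)}$. Its Gram kernel is a Gaussian integral, equal to
$$
P(x,x')=\exp\Big\{-\frac{|h|^2}{8}-\frac{|A(x')-A(x)|^2}{2}-i\,h\cdot\frac{A(x)+A(x')}{2}\Big\}.
$$
Each of the two real terms in the exponent is at most $|h|^2/8$ in absolute value. Comparing $A$ on each half of $[x,x']$ with its value at the nearer endpoint, we also get
$$
\Big|\phi(x,x')+h\cdot\frac{A(x)+A(x')}{2}\Big|\leq\frac14\Lip(A)\,|h|^2=\frac{|h|^2}{8}.
$$
Hence $|e^{i\phi}-P|\leq\frac38|h|^2$, as required.\qed

\end{document}
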